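\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\ev}{\mathbf e}
\newcommand{\disp}[1]{\langle #1\rangle}
\newcommand{\qedex}{\hfill$\triangle$}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[First-passage percolation with signed weights]
{Strict concavity and curvature in first-passage percolation with signed weights}
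\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first-passage percolation on $\Z^d$, $d\ge2$, over self-avoiding paths, with i.i.d.\ weights that are bounded below and may be negative. With no moment assumption, the shape function exists for all weight shifts above a threshold $b_c$. If the mean is finite, passage times equal $-\infty$ below $b_c$. The shape function is strictly concave in the shift on all of $(b_c,\infty)$, in every direction, if and only if the mass of the smallest weight is below the critical probability of oriented percolation. More generally, under this condition it is a strictly superadditive functional of the weights, up to proportionality. If the weight distribution is not singular, the curvature in the shift is locally bounded away from zero. Integer relations among atoms create singularities also at shifts that make some weights negative. These results address two problems posed by Krishnan, Rassoul-Agha and Sepp\"al\"ainen. The proofs rest on a modification argument that tolerates negative weights.
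\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Random growth and optimal paths}
Many models of irregular growth are optimization problems: a site is occupied when the best path through a random medium reaches it. Subadditivity gives a law of large numbers for the optimal value, but says little about the optimal path. One way to learn about the path is to perturb the medium and see how the limit responds. We study this response for undirected first-passage percolation (FPP), in a medium that may contain rewards as well as costs. For background see \cite{ADH}.

\subsection{First-passage percolation and its shape function}
Put i.i.d.\ weights $t(e)$ on the edges of $\Z^d$. The passage time $T_{x,y}$ is the least weight of a self-avoiding path from $x$ to $y$, and a minimizer is a \emph{geodesic}. Under suitable conditions $n^{-1}T_{0,x_n}$ converges, as $x_n/n\to\xi$, to a deterministic \emph{shape function} \cite{CD,Kes86}. Write $\mu_\xi(b)$ for this limit when every weight is shifted by $b$. It is a concave function of $b$.

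\subsection{Weight shifts and the length of geodesics}
Hammersley and Welsh \cite{HW65} observed that $\mu_\xi'(b)$, when it exists, is the limiting normalized length of geodesics. Their result was strengthened in \cite{SW,Kes80,Bates}. Steele and Zhang \cite{SZ} gave the first example in which the derivative does not exist.

The work closest to ours is that of Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS}. Let $r$ be the infimum of the weights. Assuming $\P\{t(e)=r\}<p_c$ and a moment bound, they constructed $\mu_\xi(b)$ for $b>-r-\e_0$, where $\e_0>0$ is small. They proved strict concavity on $[-r,\infty)$, that is, for nonnegative weights, and found a dense set of singularities there when the law has two atoms. They asked whether modification arguments, and with them strict concavity, extend to negative weights \cite[Section 3.4]{KRS}. They also asked about perturbations other than shifts \cite[Section 3.5]{KRS}.

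Jacquet \cite{Ja1,Ja2} later proved that, for nonnegative weights, geodesics cross every valid local pattern a linear number of times. His theorem needs no moments and, when $r>0$, allows the oriented critical probability $\vec p_c$ in place of $p_c$. He used it to sharpen both modification estimates of \cite{KRS}. The recent results \cite{OAI,JRS} on planar shape functions concern regularity in the direction $\xi$, not in the shift.

\subsection{Strict concavity}
We construct $\mu_\xi$ on an interval $(b_c,\infty)$, which cannot be extended beyond $b_c$ when the mean is finite (Theorem \ref{t:shape}). Strict concavity holds on this whole interval in all directions exactly when $\P\{t(e)=r\}<\vec p_c$. Without that condition there is at most one affine piece (Theorem \ref{t:conc}). The shift is a special case of a strict superadditivity theorem that covers general perturbations (Theorem \ref{t:super}).

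\subsection{Curvature and singularities}
For laws with an absolutely continuous component, the curvature of $\mu_\xi$ has a locally uniform positive lower bound (Theorem \ref{t:curv}). Singularities caused by atoms persist when weights are negative (Theorem \ref{t:corner}).

For nonnegative weights, Theorem \ref{t:corner} is essentially in \cite{KRS,Ja1,Ja2}, and Theorems \ref{t:super} and \ref{t:conc}(i) are within reach of Jacquet's pattern theorem. To our knowledge these three results are new whenever negative weights occur, and Theorems \ref{t:conc}(ii) and \ref{t:curv} are new even for positive weights. We do not prove that $\mu_\xi$ is differentiable for atomless weights. That problem remains open.

\subsection{The modification argument}
With negative weights, erasing a loop can increase the passage time, and a segment of a geodesic need not be a geodesic. We keep the black boxes and resampling of van den Berg and Kesten \cite{BK} and the rectangular detours of \cite{KRS}. Modifying the box in two stages also goes back to \cite{Ja1}. Our first stage lays a road of mean weight $r\vee0$ through the box. A penalized choice of the portion of road to be laid tells us in advance where every new geodesic will pass, and the detour is placed there. The resulting estimate is uniform in small shifts and linear in the probability of the weights on the detour. This is what yields curvature.

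\subsection{Organization of the paper}
Section \ref{s:res} states the results and Section \ref{s:open} lists open problems. Section \ref{s:shape} constructs the shape function. Section \ref{s:mod} contains the modification argument, Section \ref{s:sw} constructs the detours, and Section \ref{s:pf} proves the main theorems. Appendix \ref{a:thr} treats the threshold $b_c$ and Appendix \ref{a:pei} the Peierls argument.

\subsection{Notation and conventions}
All paths are nearest-neighbor and self-avoiding. A path $\pi$ has $|\pi|$ edges, and $\disp\pi$ is the $\ell^1$ distance between its endpoints. It is an \emph{$\ell^1$-path} if $|\pi|=\disp\pi$. For a function $w$ on edges, $w(\pi)=\sum_{e\in\pi}w(e)$. The standard basis is $\ev_1,\dots,\ev_d$, and $a^+=a\vee0$. The critical probabilities of bond percolation and oriented bond percolation on $\Z^d$ are $p_c\le\vec p_c<1$. Positive constants $c,C$ may change from line to line. The symbol $\triangle$ closes a remark.

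\section{The model and the main results}\label{s:res}

\subsection{Setting}
Fix $d\ge2$. The weights $t=\{t(e)\}$ are i.i.d.\ real random variables with law $\nu$. Put $r=\essinf t(e)$ and $M=\esssup t(e)\le\infty$. Weights are always assumed bounded below: $r>-\infty$. For any configuration $w$, let $T_{x,y}(w)$ be the infimum of $w(\pi)$ over paths from $x$ to $y$.

Call $t$ \emph{coercive} if there are $c,C>0$ such that
\begin{equation}\label{coer}
\P\{\text{some path $\pi$ from $0$ has $|\pi|=n$ and $t(\pi)\le cn$}\}\le Ce^{-cn}\qquad\text{for all }n.
\end{equation}
Nonnegative weights are coercive if and only if $\nu\{0\}<p_c$. (Sufficiency is \cite[Proposition 5.8]{Kes86}. Necessity holds because connection probabilities do not decay exponentially at $p_c$.) Define
\[ b_c=\inf\{b\in\R:\ t+b\text{ is coercive}\}. \]
Then $t+b$ is coercive exactly when $b>b_c$. We have $b_c\le-r$, with strict inequality if and only if $\nu\{r\}<p_c$. In that case $(b_c,\infty)$ contains the interval $(-r-\e_0,\infty)$ of \cite{KRS}. Also $b_c\ge-a$ whenever $\nu(-\infty,a]>p_c$, so $b_c$ is finite and $b_c\ge-M$.

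\begin{theorem}\label{t:shape}
{\rm(i)} Let $t$ be coercive. Almost surely geodesics exist between all pairs of points. There is a norm $\mu(t,\cdot)$ on $\R^d$ such that $n^{-1}T_{0,x_n}(t)\to\mu(t,\xi)$ in probability whenever $x_n/n\to\xi$.

{\rm(ii)} If $\E[t(e)]<\infty$ and $b<b_c$, then almost surely $T_{x,y}(t+b)=-\infty$ for all $x\ne y$.
\end{theorem}

Set $\mu_\xi(b)=\mu(t+b,\xi)$ for $b>b_c$. This function is concave, being a limit of infima of affine functions of $b$.

\subsection{Strict concavity}
The relevant hypothesis is
\begin{equation}\label{U}
\P\{t(e)=\essinf t(e)\}<\vec p_c .
\end{equation}
It is invariant under shifts, and it holds automatically for coercive weights with $r\le0$.

The shape function is plainly superadditive in the weights, a fact exploited in \cite{Bates}. The first main result determines the cases of equality.

\begin{theorem}\label{t:super}
Let the pairs $(t_0(e),t_1(e))$ be i.i.d.\ over edges, with arbitrary joint law. Assume that $t_0$ and $t_1$ are coercive and that $t_0+t_1$ satisfies \eqref{U}. Then either $t_1=\lambda t_0$ almost surely for a constant $\lambda>0$, or there is $D>0$ such that
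\[ \mu(t_0+t_1,\xi)\ge\mu(t_0,\xi)+\mu(t_1,\xi)+D|\xi|_1\qquad\text{for all }\xi\in\R^d. \]
\end{theorem}

\begin{theorem}\label{t:conc}
{\rm(i)} Assume \eqref{U}. For $b_c<a<b$ there is $D>0$ such that
\[ \mu_\xi'(a+)-\mu_\xi'(b-)\ge D|\xi|_1\qquad\text{for all }\xi\in\R^d. \]
In particular, $\mu_\xi$ is strictly concave on $(b_c,\infty)$ for every $\xi\ne0$.

{\rm(ii)} Suppose \eqref{U} fails, so that $b_c=-r$. For each $\xi\ne0$ there is $b_\xi\in[-r,\infty]$ such that $\mu_\xi(b)/(b+r)$ is constant on $(-r,b_\xi)$ and $\mu_\xi$ is strictly concave on $(b_\xi,\infty)$. For $\xi=(1,\dots,1)$ we have $b_\xi=\infty$.
\end{theorem}

\begin{remark}\label{r:len}
Let $b>b_c$ and let $h>0$ be small. Every $(t+b)$-geodesic $\gamma$ from $0$ to $x$ satisfies
\[ T_{0,x}(t+b+h)-T_{0,x}(t+b)\le h|\gamma|\le T_{0,x}(t+b)-T_{0,x}(t+b-h). \]
So if $x_n/n\to\xi$ and $\e>0$, then with probability tending to one all geodesics to $x_n$ have $|\gamma|/n\in[\mu_\xi'(b+)-\e,\,\mu_\xi'(b-)+\e]$. In particular $\mu'_\xi(b\pm)\ge|\xi|_1$. Under \eqref{U}, Theorem \ref{t:conc} shows that distinct shifts in $(b_c,\infty)$ have no asymptotic geodesic length in common, and that $\mu_\xi'(b+)\ge(1+D(b))|\xi|_1$ with $D(b)>0$. \qedex
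\end{remark}

\subsection{Curvature and singularities}

\begin{theorem}\label{t:curv}
Assume \eqref{U} and that $\nu$ is not singular with respect to Lebesgue measure. For every compact interval $J\subset(b_c,\infty)$ there is $D>0$ such that
\[ \mu_\xi'(a+)-\mu_\xi'(b-)\ge D|\xi|_1(b-a)\qquad\text{for all $a<b$ in $J$ and all }\xi\in\R^d. \]
\end{theorem}

Call a shift $b$ \emph{resonant} if there are finitely many atoms $a_i$ of $\nu$ and integers $n_i$ with
\begin{equation}\label{res}
\sum_i n_i\ne0\qquad\text{and}\qquad\sum_i n_i(a_i+b)=0 .
\end{equation}

\begin{theorem}\label{t:corner}
Assume \eqref{U} and let $b>b_c$ be resonant. Suppose that $M=\infty$ or that $\nu$ has an atom in $[-b,\infty)$. Then there is $D>0$ such that $\mu_\xi'(b-)-\mu_\xi'(b+)\ge D|\xi|_1$ for all $\xi\in\R^d$.
\end{theorem}

\begin{remark}
The additional hypothesis is automatic if $b\ge-r$ or if $\nu$ is purely atomic. Thus Bernoulli weights with $0<\nu\{0\}<\vec p_c$ have a singularity at every rational $b>b_c$. A single atom $a$, wherever it lies in the support, gives a singularity at $-a$ if $-a>b_c$ and \eqref{U} holds. At a nonresonant shift, two paths of different lengths almost surely have different weights. \qedex
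\end{remark}

\section{Open problems}\label{s:open}

\subsection{Differentiability}
Our estimates bound the curvature from below only. Is $\mu_\xi$ differentiable at every nonresonant shift? A positive answer would give a law of large numbers for geodesic length under all atomless coercive weights.

\subsection{The threshold}
Does Theorem \ref{t:shape}(ii) hold when the mean is infinite? Does $\mu_\xi(b)\to0$ as $b\searrow b_c$? The duality for self-avoiding paths of prescribed length \cite[Section 3.3]{KRS} is also not treated here.

\subsection{Exceptional cases}
Can $b_\xi$ in Theorem \ref{t:conc}(ii) lie strictly between $-r$ and $\infty$? Is the additional hypothesis of Theorem \ref{t:corner} needed?

\section{The shape function}\label{s:shape}

We combine the approximate subadditivity of \cite{SW} and \cite[Appendix A]{KRS} with the regularization of Cerf and Th\'eret \cite{CT}.

\begin{proof}[Proof of Theorem \ref{t:shape}{\rm(i)}]
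By \eqref{coer} and Borel--Cantelli, all long enough paths from a given vertex satisfy $t(\pi)>c|\pi|$. Hence geodesics exist. Let $A_x\ge0$ be the supremum of $-t(\pi)$ over paths from $x$. Since the weights are bounded below, \eqref{coer} gives $A_x$ an exponential tail. We have
\begin{equation}\label{tri}
T_{x,y}\ge-A_y\qquad\text{and}\qquad T_{x,z}\le T_{x,y}+T_{y,z}+2A_y .
\end{equation}
For the second bound, follow a geodesic from $x$ to $y$ until it first meets a geodesic from $y$ to $z$, and continue along the latter. The two discarded pieces are paths with an endpoint at $y$.

Choose $\tau>0$ with $\nu(-\infty,\tau]>p_c$. Let $\tilde x$ be the vertex closest to $x$ in the infinite cluster of edges of weight at most $\tau$, with ties broken in a translation-covariant way. The distance $|\tilde0|_1$, and the graph distance in the cluster between $\tilde 0$ and $\tilde y$ for fixed $y$, have all moments \cite{AP,CT}. By Cauchy--Schwarz $A_{\tilde0}$ is integrable. Thus
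\[ S_{x,y}=T_{\tilde x,\tilde y}+2A_{\tilde y} \]
is stationary and integrable. By \eqref{tri} it is nonnegative and obeys the triangle inequality. Kingman's theorem gives deterministic $L^1$ limits $\mu(z)=\lim n^{-1}S_{0,nz}$ for $z\in\Z^d$, and $\mu$ is subadditive and positively homogeneous. Since $\E|S_{0,x}-S_{0,y}|\le C|x-y|_1$, it extends continuously to $\R^d$, and $n^{-1}S_{0,x_n}\to\mu(\xi)$ in $L^1$ whenever $x_n/n\to\xi$.

By \eqref{tri} again, $|T_{0,x}-S_{0,x}|\le Y_0+Y_x$, where the variables $Y_x=|T_{x,\tilde x}|+2A_x+4A_{\tilde x}$ are finite and identically distributed. So $n^{-1}T_{0,x_n}\to\mu(\xi)$ in probability. The limit inherits the lattice symmetries, and $\mu(\xi)\ge c|\xi|_1$ by \eqref{coer}.
\end{proof}

\section{The modification argument}\label{s:mod}

In this section and the next, $t$ is coercive and not constant. Hence $M>r^+$.

\subsection{Switches and the basic estimate}
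For $k,\ell\in\N$ let $\pi^0$ be the straight path from $0$ to $k\ev_1$. Let $\pi^1$ be the path between the same points that takes $\ell$ steps $\ev_2$, then $k$ steps $\ev_1$, then $\ell$ steps $-\ev_2$. These are the short and long \emph{arms} of the rectangle $\Theta=\pi^0\cup\pi^1$. Write $\Delta w=w(\pi^1)-w(\pi^0)$. A \emph{copy} of $\Theta$ is its image under a lattice isometry.

Let $y=i\ev_1$ and $y'=i'\ev_1$ with $i\le0$ and $i'\ge k$. The two \emph{routes} from $y$ to $y'$ follow the axis to $0$, then one arm, then the axis again. Any path from $y$ to $y'$ needs an edge in each column outside $[0,k]$. Therefore
\begin{equation}\label{off}
\text{it has at least $i'-i-k$ edges outside $\Theta$, with equality only for the two routes.}
\end{equation}

\begin{definition}
A \emph{switch} is a rectangle $\Theta$ together with a product $W=\prod_{e\in\Theta}W_e$ of bounded Borel sets $W_e\subset[r,M]$ with $\nu(W_e)>0$. If $M=\infty$, nothing more is required. If $M<\infty$, we require numbers $s$ and $\eta_0>0$ such that $\nu(r^+,s]>0$, $\nu[s,M]>0$, and the following holds.
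\begin{enumerate}
\item[(R)] If $|b|\le\eta_0$, $w|_\Theta\in W$, and $w\equiv s$ off $\Theta$, then for all $y,y'$ as above one of the two routes is a $(w+b)$-geodesic from $y$ to $y'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:key}
Assume \eqref{U} and fix a switch $(\Theta,W)$. There are $D,\eta>0$ with the following property. Let $|b|\le\eta$, and let $(t(e),\psi(e))$ be i.i.d.\ pairs such that $t+b+\psi$ and $t+b-\psi$ are coercive. Put
\[ g=\bigl(|\Delta\psi|-|\Delta(t+b)|\bigr)^+ . \]
Then for all $\xi\in\R^d$,
\begin{equation}\label{key}
2\mu(t+b,\xi)-\mu(t+b+\psi,\xi)-\mu(t+b-\psi,\xi)\ \ge\ D|\xi|_1\,\E\bigl[g;\ t|_\Theta\in W\bigr].
\end{equation}
\end{proposition}

The constants depend only on $d$, $\nu$ and the switch. The rest of the section proves this proposition.

\subsection{Black boxes}
Let $K$ be a large integer and $m=\lceil\sqrt K\,\rceil$. For $z\in\Z^d$ define the cube $Q_z=Kz+\{0,\dots,K-1\}^d$ and the \emph{box} $B_z=\bigcup_{|z'-z|_\infty\le1}Q_{z'}$. Let $\cE(B)$ be the set of edges with at least one endpoint in $B$.

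Given $\delta>0$, a path is \emph{fast} if $t(\pi)\le r^+\disp\pi+2\delta|\pi|$. A path that is not fast satisfies
\begin{equation}\label{slow}
(t+b)(\pi)\ge r^+\disp\pi+\delta|\pi|\qquad\text{for }|b|\le\delta .
\end{equation}
Let $M_K<\infty$ be a constant. A box $B$ is \emph{black} if
\begin{enumerate}
\item[(B1)] $t\le M_K$ on $\cE(B)$, and
\item[(B2)] no fast path with at least $m$ edges starts in $B$.
\end{enumerate}
We take $M_K$ large enough that (B1) fails with probability at most $1/K$. Condition (B2) is not local. It limits what a geodesic can gain by a long excursion from the box. The next lemma is proved in Appendix \ref{a:pei}.

\begin{lemma}\label{l:pei}
Assume \eqref{U}. There is $\delta>0$ such that the following holds for all large enough $K$. Let $|b|\le\delta$ and $x_n/n\to\xi\ne0$. With probability tending to one, every $(t+b)$-geodesic from $0$ to $x_n$ meets $Q_z$ for at least $|x_n|_1/(4dK)$ indices $z$ such that $B_z$ is black and contains neither $0$ nor $x_n$.
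\end{lemma}

\subsection{Modification of a box}
Let $\Theta'\subset B$ be a copy of $\Theta$. A path $\gamma$ \emph{forks at $\Theta'$ in $B$}, for weights $w$, if there are a segment $\gamma'$ of $\gamma$ and two paths $\rho^0,\rho^1$, all three inside $B$ and with the same endpoints, such that
\begin{itemize}
\item $\rho^j$ contains the copy of $\pi^j$, and $\rho^0,\rho^1$ agree elsewhere;
\item $\rho^0$ and $\rho^1$ meet $\gamma$ only in vertices of $\gamma'$;
\item $\min_j w(\rho^j)\le w(\gamma')$.
\end{itemize}

\begin{lemma}\label{l:mod}
Fix a switch and $\delta>0$. For all large enough $K$, and any $M_K$, there are $\eta\in(0,\delta]$, $q>0$ and $M'<\infty$ with the following property. Let $|b|\le\eta$ and $w=t+b$. Let $B$ be a box with $0,x\notin B$ that satisfies {\rm(B1)}, and also {\rm(B2)} if $r\le0$. Suppose a $w$-geodesic $\gamma$ from $0$ to $x$ meets $B$, and that its first and last vertices $u,v$ in $B$ satisfy
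\begin{equation}\label{gain}
w(\gamma_{u,v})\ge r^+|u-v|_1+\delta K .
\end{equation}
Then one can choose a copy $\Theta'\subset B$ and Borel sets $V_e\subset[r,M']$, $e\in\cE(B)\setminus\Theta'$, with $\prod_e\nu(V_e)\ge q$, as follows. Whenever
\begin{equation}\label{star}
t^*=t\text{ off }\cE(B),\qquad t^*(e)\in V_e\text{ on }\cE(B)\setminus\Theta',\qquad t^*|_{\Theta'}\in W,
\end{equation}
every geodesic from $0$ to $x$ for $w^*=t^*+b$ forks at $\Theta'$ in $B$.
\end{lemma}

The choice is made from a finite list, and is measurable once ties are broken by fixed orderings. In the proof, $T(\cdot)=T_{0,x}(\cdot)$, $\e=1/|\cE(B)|$ and $\eta\le\e\wedge\delta$. The constants $c,C$ do not depend on $K$, $b$, $x$ or the configuration.

\begin{proof}[Proof for bounded weights]
Take $\eta\le\eta_0$, and also $\eta\le r$ if $r>0$.

\medskip\noindent{\bf Stage 1. A road through the box.}
Let $B'$ be the cube of points of $B$ at distance more than $2m$ from $B^c$. Let $u',v'$ be the points of $B'$ nearest to $u,v$. Let $H=(f_1,\dots,f_N)$ be the edges of an $\ell^1$-path from $u'$ to $v'$ with at most one straight piece in each coordinate direction. Then $N\le|u-v|_1\le3dK$.

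There is a function $\phi(y)=\text{const}+\sum_j\pm y_j$ that increases from $0$ to $N$ along $H$. Every lattice edge joins $\{\phi=i-1\}$ to $\{\phi=i\}$ for some $i$, which we call its \emph{level}. The only edge of $H$ at level $i$ is $f_i$.

Assign values $h_i\in[r,s]$ to the edges $f_i$. If $r\ge0$, let $h_i=r$. If $r<0$, fix a point $a>0$ in the support of $\nu$ restricted to $(0,s]$. Let $h_i=r$ if $h_1+\dots+h_{i-1}\ge0$, and $h_i=a$ otherwise. In both cases
\begin{equation}\label{disc}
\Bigl|\sum_{i\in J}h_i-r^+|J|\Bigr|\le C\qquad\text{for every interval }J\subset[1,N],
\end{equation}
and among any $C$ consecutive indices there is one with $h_i=r$.

For an integer interval $I\subset[1,N]$, possibly empty, define
\[
w_I(e)=\begin{cases} h_i,& e=f_i,\ i\in I,\\ M,&\text{all other }e\in\cE(B),\\ w(e),& e\notin\cE(B).\end{cases}
\]
Since $w\le M+\e$ on $\cE(B)$,
\begin{equation}\label{sea}
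w_\varnothing(\pi)\ge w(\pi)-1\qquad\text{for every path }\pi .
\end{equation}
Join $u$ to $u'$ and $v'$ to $v$ by $\ell^1$-paths. Each has at most $2dm$ edges and meets $B'$ only at its end. If they are disjoint, concatenate them with $H$. If not, shortcut at an intersection and omit $H$. This gives a path in $B$ from $u$ to $v$ whose $w_{[1,N]}$-weight is at most $r^+|u-v|_1+Cm$. Substitute it for $\gamma_{u,v}$. By \eqref{gain} and \eqref{sea}, for large $K$,
\begin{equation}\label{road}
T(w_{[1,N]})\le T(w_\varnothing)-\tfrac34\delta K .
\end{equation}

\medskip\noindent{\bf Stage 2. Placing the switch.}
Let $\theta=\delta/(12d)$ and choose $I$ to minimize
\begin{equation}\label{pen}
T(w_I)+\theta|I| .
\end{equation}
Since $\theta N\le\delta K/4$, \eqref{road} gives $T(w_I)\le T(w_\varnothing)-\delta K/2$. But $T(w_\varnothing)-T(w_I)\le(M-r)|I|$, so $|I|\ge cK$. Hence $H_I=\{f_i:i\in I\}$ contains a straight piece with at least $cK$ edges. Place $\Theta'$ with its short arm in the middle of this piece. Let $Z$ be the vertex set of $H_I\cup\Theta'$. Its distance from $B^c$ exceeds $m$. For $e\in\cE(B)\setminus\Theta'$ put
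\[
V_e=\begin{cases}[h_i-\e,h_i+\e]\cap[r,s],& e=f_i,\ i\in I,\\ [s\vee(M-\e),M],&\text{otherwise.}\end{cases}
\]
These sets have positive measure and are of at most three kinds, which gives $q$.

Let $t^*$ satisfy \eqref{star} and let $\gamma^*$ be any $w^*$-geodesic. With $G=|\Theta|(M-r)+2$ we have
\begin{equation}\label{G}
\sum_e|w^*(e)-w_I(e)|\le G,\qquad\text{and so}\qquad w_I(\gamma^*)\le T(w_I)+2G .
\end{equation}
Let $I'$ be the smallest interval containing every $i\in I$ with $f_i\in\gamma^*$. Then
\[ T(w_{I'})\le w_{I'}(\gamma^*)=w_I(\gamma^*)\le T(w_I)+2G. \]
Because $I$ minimizes \eqref{pen},
\begin{equation}\label{span}
|I\setminus I'|\le2G/\theta .
\end{equation}

\medskip\noindent{\bf Stage 3. The geodesic follows the road.}
Let $\pi$ be the segment of $\gamma^*$ between its first and last vertices in $Z$. Let $\Phi$ be the absolute difference of the values of $\phi$ at its endpoints. By \eqref{disc}, these endpoints are joined within $Z$ by a path of $w_I$-weight at most $r^+\Phi+C$. That path can be substituted for $\pi$, because the rest of $\gamma^*$ avoids $Z$. By \eqref{G},
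\begin{equation}\label{up}
w_I(\pi)\le r^+\Phi+C .
\end{equation}

Now let $\pi'$ be any path inside $B$, and let $J(\pi')$ be the interval of levels of its edges. A level $i$ is \emph{low} if $i\in I$ and $h_i=r$. It is \emph{clean} for $\pi'$ if $\pi'$ contains $f_i$ and no other edge of level $i$. Consider the total $w_I$-weight of the edges of $\pi'$ at a level $i\in J(\pi')$. It is at least $h_i$ if $i\in I$, and at least $M>r^+$ if $i\notin I$. At a low level that is not clean it is at least $r+\min\{M,M-r\}$. By \eqref{disc},
\begin{equation}\label{low}
w_I(\pi')\ge r^+|J(\pi')|-C+c\,\#\{\text{low levels in $J(\pi')$ that are not clean}\}.
\end{equation}

We claim that $\pi$ stays in $B$. Cut $\pi$ at its visits to $Z$, and let $\pi''$ be a piece that leaves $B$. It starts in $B$, has at least $m$ edges, and contains no edge of $H_I$. We show that
\begin{equation}\label{exc}
w_I(\pi'')\ge r^+\disp{\pi''}+cm-1 .
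\end{equation}
If $r\le0$, this follows from (B2), \eqref{slow} and \eqref{sea}. If $r>0$, every edge has $w_I\ge r-\eta\ge0$, and the first $m$ edges of $\pi''$ have weight $M$. Since $\eta\disp{\pi''}\le1$, \eqref{exc} holds with $c=M-r$.

Suppose there are $j\ge1$ such pieces. The remainder of $\pi$ consists of at most $j+1$ paths inside $B$. Adding \eqref{exc} and \eqref{low} over all parts gives
\[ w_I(\pi)\ge r^+\Phi+j(cm-1)-(j+1)C. \]
For large $K$ this contradicts \eqref{up}. So $\pi\subset B$. Then \eqref{up} and \eqref{low} show that at most $C$ low levels in $J(\pi)$ fail to be clean for $\pi$.

\medskip\noindent{\bf Stage 4. The fork.}
We have $J(\pi)\supset I'$. By \eqref{span}, for large $K$ there are clean levels $i<i'$ such that $f_i$ and $f_{i'}$ lie on the straight piece of Stage 2 and $\Theta'$ lies in the slab $\cS=\{i\le\phi\le i'-1\}$. The path $\pi$ crosses each of the two levels exactly once. Hence $\pi\cap\cS$ is a single segment $\gamma'$. Its endpoints $y,y'$ lie on the straight piece, on opposite sides of $\Theta'$. The two routes $\rho^0,\rho^1$ from $y$ to $y'$ lie in $Z\cap\cS$, so they meet $\gamma^*$ only in $\gamma'$.

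Let $\tilde w=w^*$ on $\Theta'$ and $\tilde w=s+b$ elsewhere. Among the edges inside $B\cap\cS$, the difference $w^*-\tilde w$ is nonpositive on the edges shared by the two routes, zero on $\Theta'$, and nonnegative on all others. Therefore
\[ w^*(\gamma')-\tilde w(\gamma')\ge w^*(\rho^j)-\tilde w(\rho^j),\qquad j=0,1. \]
By (R), $\tilde w(\rho^j)\le\tilde w(\gamma')$ for some $j$. For this $j$ we get $w^*(\rho^j)\le w^*(\gamma')$.
\end{proof}

\begin{proof}[Proof for unbounded weights]
By \eqref{gain}, $u\ne v$. We construct a path $H\subset B$ from $u$ to $v$ with $|H|\le|u-v|_1+C$, and a copy $\Theta'\subset B$ whose short arm lies on $H$ and whose long arm meets $H$ only at its ends.

If $|u-v|_1\ge d(k+2)$, take an $\ell^1$-path with at most one straight piece in each direction. Attach $\Theta'$ to the interior of a piece with at least $k+2$ edges, on a side where $B$ has room.

Otherwise choose $j$ with $u_j\ne v_j$, say $u_j<v_j$, and choose $i\ne j$. From $u$ move parallel to $\ev_i$, toward the middle of $B$, until the $i$th coordinate is $k+2$ beyond both $u_i$ and $v_i$. Cross by an $\ell^1$-path perpendicular to $\ev_i$ to the line $v+\Z\ev_i$, and return along that line to $v$. The box has room for $\ell$ steps either in direction $-\ev_j$ from the first leg or in direction $\ev_j$ from the last leg. Attach $\Theta'$ there.

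Let $H^+$ be $H$ together with the edge by which $\gamma$ first enters $B$ and the edge by which it last leaves. Put $V_e=[r,r+\e]$ on $H^+\setminus\Theta'$. On the other edges of $\cE(B)\setminus\Theta'$ put $V_e=[M'',M']$, where $M''=M_K+|\cE(B)|(M_K-r)+1$ and $M'$ is so large that $\nu(V_e)>0$.

Let $t^*$ satisfy \eqref{star}. Then $w^*(H^+)\le r^+|u-v|_1+C$, so $T(w^*)<T(w)$ for large $K$ by \eqref{gain}. On the other hand, $w^*(\pi)\ge w(\pi)$ if $\pi$ avoids $\cE(B)$, and by (B1) also if $\pi$ uses an edge of $\cE(B)\setminus(H^+\cup\Theta')$. So every $w^*$-geodesic enters $B$ and uses only the edges $H^+\cup\Theta'$ there. Since $0,x\notin B$, it traverses $H^+$ once, taking one of the two arms, and visits no other vertex of $B$. Hence it forks at $\Theta'$.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}\label{s:keypf}
Take $\delta$ from Lemma \ref{l:pei}, $K$ large enough for both lemmas, and $\eta,q$ from Lemma \ref{l:mod}. Let $x_n/n\to\xi\ne0$ and $w=t+b$, and put
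\[ F_n=2T_{0,x_n}(w)-T_{0,x_n}(w+\psi)-T_{0,x_n}(w-\psi)\ge0 . \]
Then $F_n/n$ converges in probability to the left-hand side $F$ of \eqref{key}.

For a box $B$, let $g_B$ be the largest value of $g$ over the copies $\Theta'\subset B$ at which every $w$-geodesic from $0$ to $x_n$ forks in $B$. Put $g_B=0$ if there is no such copy. We claim that
\begin{equation}\label{sum}
\sum_z g_{B_z}\le3^dF_n .
\end{equation}
The boxes split into $3^d$ classes of pairwise disjoint boxes. Fix a class and a geodesic $\gamma$. In each box of the class with $g_B>0$, replace $\gamma'$ by the $\rho^j$ of smaller $\psi$-weight. This produces a self-avoiding path $\gamma^+$. The opposite choices produce $\gamma^-$. Since $w(\rho^0)+w(\rho^1)\le2w(\gamma')+|\Delta w|$ in each box,
\[ (w+\psi)(\gamma^+)+(w-\psi)(\gamma^-)\le2w(\gamma)-\sum_{B\text{ in the class}}g_B . \]
Summing over classes proves \eqref{sum}.

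Let $\Lambda_z$ be the event that $F_n\le(F+1)n$ and that the hypotheses of Lemma \ref{l:mod} hold for $B_z$, $x=x_n$ and some geodesic. Suppose a geodesic meets $Q_z$, where $B_z$ is black and contains neither endpoint. Then $\gamma_{u,v}$ has at least $K$ edges, so \eqref{gain} follows from (B2) and \eqref{slow}. Thus Lemma \ref{l:pei} gives
\begin{equation}\label{count}
\liminf_{n\to\infty}\frac1n\sum_z\P(\Lambda_z)\ge\frac{|\xi|_1}{4dK}.
\end{equation}

Fix $z$ and resample the pairs $(t,\psi)$ on $\cE(B_z)$ independently. The result $(t^*,\psi^*)$ has the original law. Suppose that $\Lambda_z$ and \eqref{star} hold. Then $g^*_{B_z}$ is at least the value of $g^*$ at $\Theta'$. Moreover $t$ and $t^*$ are bounded on $\cE(B_z)$ by a deterministic constant. So are $|\psi|$ and $|\psi^*|$, because $t+b\pm\psi$ are bounded below. Hence $|F_n^*-F_n|$ is bounded uniformly in $n$ and $z$, and $F_n^*\le(F+2)n$ for large $n$. Conditioning on the original configuration gives
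\[ \E\bigl[g_{B_z};\,F_n\le(F+2)n\bigr]\ \ge\ q\,\P(\Lambda_z)\,\E\bigl[g;\ t|_\Theta\in W\bigr]. \]
Sum over $z$ and use \eqref{sum} and \eqref{count}. By bounded convergence $n^{-1}\E[F_n;F_n\le(F+2)n]\to F$. We obtain \eqref{key} with $D=q/(3^d\,4dK)$. \qed

\section{Construction of switches}\label{s:sw}

Call $\sigma\in\supp\nu$ \emph{regular} if $\sigma<M$, or if $\sigma=M$ is an atom. Regular values have full $\nu$-measure.

Let $\sigma>0$ be regular, $\ell\in\N$ and $J\ge2$. Let $\alpha_1,\dots,\alpha_J$ be nonzero reals with $\sigma-|\alpha_j|\in\supp\nu$. Suppose their partial sums $P_j$, with $P_0=0$, satisfy
\begin{equation}\label{ps}
0<P_j<P_J\le2\ell\sigma\qquad\text{for }1\le j<J .
\end{equation}
Fix $R\in\N$ with $2(R-1)\sigma>\sum_j|\alpha_j|$, and let $k=(J+1)R$. The $j$th \emph{stone} is the edge of $\Theta$ between first coordinates $jR$ and $jR+1$ that lies on $\pi^1$ if $\alpha_j>0$ (an \emph{upper} stone), and on $\pi^0$ if $\alpha_j<0$ (a \emph{lower} stone). Define nominal weights $\bar t(e)=\sigma-|\alpha_j|$ on the $j$th stone and $\bar t(e)=\sigma$ on all other edges of the lattice. Then
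\begin{equation}\label{nom}
\Delta\bar t=2\ell\sigma-P_J .
\end{equation}

\begin{lemma}\label{l:sw}
There is $\e>0$ such that $(\Theta,W)$ is a switch whenever the sets $W_e\subset[\bar t(e)-\e,\bar t(e)+\e]\cap[r,M]$ have positive $\nu$-measure and $W_e=\{M\}$ for those $e$ with $\bar t(e)=M$.
\end{lemma}

\begin{proof}
We may assume $M<\infty$. Put $s=(\sigma+M)/2$. Since $\sigma>r^+$ is regular, $\nu(r^+,s]>0$ and $\nu[s,M]>0$. It remains to check (R).

Let $\pi$ be a path from $y$ to $y'$ and let $\rho^0$ be the straight route. Put $n(\pi)=|\pi|-|\rho^0|$ and
\[ X(\pi)=\bar t(\pi)-\bar t(\rho^0)=\sigma n(\pi)-\sum_{\text{upper stones in }\pi}\alpha_j+\sum_{\text{lower stones not in }\pi}|\alpha_j| . \]
We claim that $X(\pi)\ge0$, with equality only if $\pi$ has the same length and the same stones as one of the routes.

If $\pi$ does not visit its stones in increasing order, then $n(\pi)\ge2(R-1)$ and $X(\pi)>0$. Otherwise group the upper stones of $\pi$ into maximal runs that are not interrupted by a lower stone of $\pi$. Let $[i_1,j_1],\dots,[i_p,j_p]$ be the index intervals spanned by the runs. The path takes at least $2\ell p$ steps parallel to $\ev_2$, and it misses all lower stones with indices in these intervals. By \eqref{ps},
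\[ X(\pi)\ge\sigma\bigl(n(\pi)-2\ell p\bigr)+\sum_{h=1}^p\bigl(2\ell\sigma-P_{j_h}+P_{i_h-1}\bigr)\ge0 . \]
Equality requires either $p=0$ and $n(\pi)=0$, or else $p=1$, $[i_1,j_1]=[1,J]$, $n(\pi)=2\ell$, and that all upper stones are used. This proves the claim.

Let $w$ be as in (R). Let $Y(\pi)\ge0$ be the number of edges of $\pi$ outside $\Theta$ in excess of the minimum in \eqref{off}. Up to an error of at most $2\e|\Theta|$,
\[ (w+b)(\pi)-(w+b)(\rho^0)=X(\pi)+(s-\sigma)Y(\pi)+b\,n(\pi). \]
Take $\e\le1$ and $|b|\le\sigma/2$. Since $X(\pi)\ge\sigma n(\pi)-\sum|\alpha_j|$, a geodesic $\pi$ exists and has $n(\pi)\le C$. So $X(\pi)+(s-\sigma)Y(\pi)\le C(\e+|b|)$. Both terms are nonnegative and lie in discrete sets that do not depend on $y,y'$. Hence both vanish when $\e$ and $|b|$ are small.

If $\sigma<M$, then $Y(\pi)=0$, and $\pi$ is a route by \eqref{off}. If $\sigma=M$, then $\pi$ has the length and stones of a route. It also has the weight of that route, because all edges other than stones have $w=M$.
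\end{proof}

\begin{lemma}\label{l:zero}
If $0$ is an atom of $\nu$, then $k=\ell=1$ and $W_e=\{0\}$ define a switch.
\end{lemma}

\begin{proof}
Assume $M<\infty$, and let $s$ be a median of $\nu$ conditioned on $(r^+,\infty)$. By \eqref{off}, a path that is not a route has $(w+b)$-weight at least $s-5|b|$ more than either route. Take $\eta_0=s/6$.
\end{proof}

\section{Proofs of the main theorems}\label{s:pf}

\subsection{Strict concavity}

\begin{proof}[Proof of Theorem \ref{t:super}]
Put $t=(t_0+t_1)/2$ and $\psi=(t_1-t_0)/2$. Then $t$ is coercive and satisfies \eqref{U}. If $\psi=\lambda t$ almost surely, then $t_0=(1-\lambda)t$ and $t_1=(1+\lambda)t$. Coercivity forces $|\lambda|<1$, and we are in the first alternative. So assume that $\psi$ is not a multiple of $t$. By Proposition \ref{p:key} with $b=0$, it suffices to find a switch with $\E[g;\,t|_\Theta\in W]>0$.

Let $\mathcal P$ consist of the points $(a,p)$ with $a<M$ in the support of the law of $(t,\psi)$, together with the support of this law restricted to $\{t=M\}$. The set $\mathcal P$ has full measure and its first coordinates are regular. Choose $(\sigma,p)\in\mathcal P$ with $\sigma>r^+$, and let $\lambda=p/\sigma$. Some $(a',p')\in\mathcal P$ has $\beta:=p'-\lambda a'\ne0$. If there is such a point with $a'\ne\sigma$, we can assume $a'<\sigma$, by exchanging the two points if necessary. So one of two cases occurs.
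\begin{enumerate}
\item[(a)] $a'<\sigma$. Put $(a,p'')=(a',p')$.
\item[(b)] $a'=\sigma$, and every point of $\mathcal P$ with first coordinate other than $\sigma$ lies on the line of slope $\lambda$ through the origin. Choose $(a,p'')\in\mathcal P$ with $a<\sigma$.
\end{enumerate}
For large $\ell$, let $J=\lfloor2\ell\sigma/(\sigma-a)\rfloor$ and $\alpha_j=\sigma-a$ for all $j$. Then \eqref{ps} holds, and $0\le\Delta\bar t<\sigma-a$ by \eqref{nom}.

Define nominal values $\bar\psi$ on $\Theta$ to be $p''$ on the stones and $p$ elsewhere, except that in case (b) the $2\ell$ edges parallel to $\ev_2$ get the value $p'$. Then $(\bar t(e),\bar\psi(e))\in\mathcal P$ for all $e\in\Theta$. Furthermore, $\Delta\bar\psi-\lambda\Delta\bar t$ equals $J\beta$ in case (a) and $2\ell\beta$ in case (b). Fix $\ell$ so large that $|\Delta\bar\psi|>|\Delta\bar t|$.

Take the largest sets $W_e$ allowed by Lemma \ref{l:sw}. With positive probability $t|_\Theta\in W$ and $(t,\psi)$ is as close as we like to $(\bar t,\bar\psi)$ on $\Theta$. Then $g>0$.
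\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}{\rm(i)}]
The weights $t+a$ and $t+b$ are not proportional, since $t$ is not constant. Theorem \ref{t:super} and concavity give
\[ D|\xi|_1\le2\mu_\xi\bigl(\tfrac{a+b}2\bigr)-\mu_\xi(a)-\mu_\xi(b)\le\tfrac{b-a}2\bigl(\mu_\xi'(a+)-\mu_\xi'(b-)\bigr).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}{\rm(ii)}]
The claim is trivial for constant weights, so assume $t$ is not constant. All shifted weights are now positive. We use the fact that the shape function of nonnegative weights is continuous under weak convergence of the law, with no moment assumption \cite[Theorem 1.2]{GMPT}.

\medskip\noindent{\bf Step 1.} \emph{If $\mu_\xi$ is affine with slope $\lambda$ near a point $b$, then $\mu_\xi(b)=\lambda(b+r)$.}

Shift so that $b=0$ and $r>0$, and let $x_n/n\to\xi$. By Remark \ref{r:len}, geodesics have length $\lambda n+o(n)$ in probability, so $\mu_\xi(0)\ge\lambda r$. Suppose that $\mu_\xi(0)-\lambda r=4\kappa>0$. Choose $\tau>r$ with $\mu(t,\xi)-\mu(t\wedge\tau,\xi)<\kappa$. With probability tending to one, a geodesic $\gamma$ to $x_n$ satisfies $|\gamma|\le2\lambda n$, $\sum_{e\in\gamma}(t(e)-r)\ge3\kappa n$, and
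\[ \sum_{e\in\gamma}(t(e)-\tau)^+\le T_{0,x_n}(t)-T_{0,x_n}(t\wedge\tau)\le\kappa n . \]
Hence $\sum_{e\in\gamma}(t(e)\wedge\tau-r)\ge2\kappa n$.

Assign each term of this sum to the cube $Q_z$ that contains the first endpoint of $e$. The geodesic meets at most $2^{d+2}\lambda n/K$ cubes, and each receives at most $\tau K^d$. Let $\delta=\kappa/(2^{d+2}\lambda)$. Then at least $\kappa n/(\tau K^d)$ cubes receive $\delta K$ or more. For each of them \eqref{gain} holds in $B_z$.

Take $\psi\equiv h$, with $h>0$ so small that $\mu_\xi$ is affine on $[-h,h]$. The construction in the proof of Theorem \ref{t:super} does not use \eqref{U}, and gives a switch with $\E[g;\,t|_\Theta\in W]>0$. Fix $K$ large enough for Lemma \ref{l:mod}. The boxes that violate (B1) form a finitely dependent site percolation whose density tends to zero as $M_K\to\infty$. By the usual Peierls bound for lattice animals, we can fix $M_K$ so that, with probability tending to one, fewer than $\kappa n/(2\tau K^d)$ of the cubes met by $\gamma$ have such a box.

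Since $r>0$, Lemma \ref{l:mod} does not require (B2). So \eqref{count} holds with some positive constant on the right. This was the only use of \eqref{U} in Section \ref{s:keypf}, and the argument there gives $2\mu_\xi(0)-\mu_\xi(h)-\mu_\xi(-h)>0$. This is a contradiction.

\medskip\noindent{\bf Step 2.}
Suppose $\mu_\xi$ is affine near $b$. By Step 1 and concavity, $\mu_\xi(a)\le\lambda(a+r)$ for all $a>-r$. Since $\mu_\xi\ge0$ is concave, the reverse inequality holds on $(-r,b]$. So we can take $b_\xi$ to be the supremum of all such $b$, and $b_\xi=-r$ if there are none.

Finally let $\xi=(1,\dots,1)$ and $b>-r$. Suppose first that $t$ is bounded and $\nu\{r\}>\vec p_c$. As in \cite{DL}, with positive probability there is an infinite oriented path of minimal edges from $0$. By the shape theorem \cite{CD,Kes86}, some $\zeta\in[0,\infty)^d$ with $|\zeta|_1=1$ has $\mu_\zeta(b)=b+r$. Symmetry and convexity give $\mu_\xi(b)=d(b+r)$. Every law with $\nu\{r\}\ge\vec p_c$ is a weak limit of laws of this kind with the same minimum, so the identity holds for it too.
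\end{proof}

\subsection{Curvature}

\begin{proof}[Proof of Theorem \ref{t:curv}]
It suffices to show that each point of $(b_c,\infty)$ has a neighborhood and a constant $D>0$ such that $\mu_\xi(b)+\frac12D|\xi|_1b^2$ is concave on that neighborhood for all $\xi$. Shift so that the point is $0$.

There are a bounded Borel set $E_0$ of positive Lebesgue measure, with $\sup E_0<M$, and $c>0$ such that $\nu\ge c\,\mathrm{Leb}$ on $E_0$. Let $E$ be the set of Lebesgue density points of $E_0$ that belong to $E_0$. Choose a regular $\sigma>0\vee\sup E$. By Steinhaus' theorem $E+E$ contains an interval. Hence there are $a,a'\in E$ and $\ell,N\in\N$ with
\[ N(2\sigma-a-a')=2\ell\sigma . \]
Apply Lemma \ref{l:sw} with $J=2N$ and $\alpha_j$ alternately equal to $\sigma-a$ and $\sigma-a'$. By \eqref{nom}, $\Delta\bar t=0$.

For the first two stones take $W_e=E\cap[a-\e,a+\e]$ and $W_e=E\cap[a'-\e,a'+\e]$. The convolution of the indicators of these sets is continuous. It is positive at $a+a'$, because $a$ and $a'$ are density points. So it is bounded away from zero within some distance $2\e'>0$ of $a+a'$. Choose all other $W_e$ within distance $\e\wedge(\e'/|\Theta|)$ of $\bar t(e)$, as Lemma \ref{l:sw} permits. By independence,
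\[ \P\{\Delta t\in dx,\ t|_\Theta\in W\}\ge c\,dx\qquad\text{on }[-\e',\e']. \]
With $\psi\equiv h>0$ we have $g=(2\ell h-|\Delta t+2\ell b|)^+$. Thus $\E[g;\,t|_\Theta\in W]\ge4c\ell^2h^2$ whenever $2\ell(|b|+h)\le\e'$. By Proposition \ref{p:key},
\[ 2\mu_\xi(b)-\mu_\xi(b+h)-\mu_\xi(b-h)\ge D|\xi|_1h^2 \]
for all $b$ and $h$ in a fixed neighborhood of zero. So the continuous function $\mu_\xi(b)+\frac12D|\xi|_1b^2$ is midpoint concave, hence concave, near $0$.
\end{proof}

\subsection{Nondifferentiability}

\begin{proof}[Proof of Theorem \ref{t:corner}]
Shift so that $b=0$. It suffices to find a switch with $\Delta t=0$ on $W$. Indeed, with $\psi\equiv h$ we then have $g=2\ell h$ on $W$. Proposition \ref{p:key} gives $2\mu_\xi(0)-\mu_\xi(h)-\mu_\xi(-h)\ge D|\xi|_1h$, and we divide by $h$ and let $h\searrow0$.

If $0$ is an atom, use Lemma \ref{l:zero}. Otherwise multiply the integers in \eqref{res} by a common factor so that $\sum n_i=2\ell>0$.

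If $M=\infty$, put $|n_i|$ edges of weight $a_i$ on the long arm when $n_i>0$ and on the short arm when $n_i<0$. Add one edge of weight $a_1$ to each arm. These values define the required switch.

If $M<\infty$, there is a positive atom. Let $\sigma$ be the largest among this atom and the $a_i$. For each $i$ with $a_i<\sigma$, list $|n_i|$ copies of $\operatorname{sgn}(n_i)(\sigma-a_i)$. By \eqref{res} the list sums to $2\ell\sigma$. Let $\alpha=\max_i(\sigma-a_i)$. After another multiplication we may assume $2\ell\sigma>2\alpha$.

Order the list as follows. While negative terms remain, take a negative term if the current sum exceeds $\alpha$, and a positive term otherwise. A positive term is then available, since the current sum is below the total. Finish with the remaining positive terms. The partial sums stay in $(0,2\alpha]$ until the negative terms are used up, and then increase to $2\ell\sigma$. So \eqref{ps} holds. Lemma \ref{l:sw} with $W_e=\{\bar t(e)\}$ gives a switch, and $\Delta t=0$ on $W$ by \eqref{nom}.
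\end{proof}

\appendix

\section{The threshold shift}\label{a:thr}

We prove Theorem \ref{t:shape}(ii). The argument combines the bridge decomposition of Hammersley and Welsh \cite{HW62} with concentration, in the spirit of the work of Gandolfi and Kesten \cite{GK} on greedy lattice paths. For greedy paths with signed weights see \cite{CZ}.

For $j\ge L\ge1$, a \emph{$(j,L)$-bridge} is a path $(x_0,\dots,x_j)$ with
\[ 0<(x_i-x_0)\cdot\ev_1\le(x_j-x_0)\cdot\ev_1=L\qquad\text{for }1\le i\le j. \]
Let $X_{j,L}$ be the least weight of a $(j,L)$-bridge from $0$, and put $\beta=\inf_{j,L}\E[X_{j,L}]/j$. The theorem follows from the two steps below, which also show that $b_c=-\beta$.

\medskip\noindent{\bf Step 1.} $b_c\le-\beta$.

Given $\e>0$, choose $\tau>r$ with $\E(t(e)-\tau)^+\le\e$. Let $\hat t=t\wedge\tau$, and let $\hat\pi$ be the first $\hat t$-optimal $(j,L)$-bridge in a fixed ordering. Given the other weights, the indicator of $\{e\in\hat\pi\}$ is nonincreasing in $t(e)$. Hence
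\[ \E[(t(e)-\tau)^+;\,e\in\hat\pi]\le\e\,\P\{e\in\hat\pi\}. \]
Summing over $e$ gives $\E[\hat t(\hat\pi)]\ge(\beta-\e)j$.

We use the following inequality \cite[Theorem 6.7]{BLM}. If $Y$ is a function of independent variables, $Y_i$ is its infimum over the $i$th variable, and $\sum_i(Y-Y_i)^2\le v$, then $\P\{Y>\E Y+s\}\le e^{-s^2/(2v)}$. If $X$ is the minimum of $\hat t$ over a finite family of $j$-edge paths, then taking $Y=-X$ gives
\begin{equation}\label{conc}
\P\{X<\E X-s\}\le\exp\bigl(-s^2/(2(\tau-r)^2j)\bigr).
\end{equation}
So with probability tending to one, every bridge or mirror image of a bridge that has $j\le n+1$ edges and starts within distance $n+1$ of $0$ has $\hat t$-weight at least $(\beta-\e)j-C\sqrt{j\log n}$.

After the addition of one edge, any $n$-edge path is an edge-disjoint union of at most $C\sqrt n$ bridges and mirror images of bridges \cite[Section 3.1]{MS}. By Cauchy--Schwarz, the minimum $\hat m_n$ of $\hat t$ over $n$-edge paths from $0$ is at least $(\beta-\e)n-Cn^{3/4}\sqrt{\log n}$ with probability tending to one. As $\hat m_n\ge rn$, we get $\E\hat m_n\ge(\beta-2\e)n$ for large $n$. By \eqref{conc}, $\P\{\hat m_n<(\beta-3\e)n\}\le e^{-cn}$. Thus $t-\beta+4\e$ is coercive.

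\medskip\noindent{\bf Step 2.} \emph{If $b<-\beta$, then $T_{x,y}(t+b)=-\infty$ almost surely for $x\ne y$.}

Shift so that $b=0$, and fix $(j,L)$ with $\E[X_{j,L}]=-\kappa<0$. From a given vertex follow an optimal $(j,L)$-bridge, chosen uniformly among the optimal ones. Repeat from its endpoint, $N$ times in all. Successive bridges examine disjoint slabs, so their weights and displacements are i.i.d. The displacements perpendicular to $\ev_1$ are bounded and have mean zero by symmetry. Fix $\e>0$. With probability tending to one, this chain has weight at most $-\kappa N/2$ and stays within distance $\e N/3$ of the line through its starting point parallel to $\ev_1$.

Take $L_0$ larger than the first coordinates of $x$ and $y$, and run chains from the two points $L_0\ev_1\pm\lfloor\e N\rfloor\ev_2$. With probability tending to one they are disjoint. Join their starting points to $x$ and $y$, in some order, by disjoint deterministic paths in $\{z:z\cdot\ev_1\le L_0\}$. Join their far ends through the hyperplane $\{z:z\cdot\ev_1=L_0+NL+1\}$.

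The connecting paths have at most $C\e N$ edges, none of which was examined by the chains. By the law of large numbers their weight is at most $C\e N$ with probability tending to one, where $C$ does not depend on $\e$. For small $\e$ we obtain $\P\{T_{x,y}\le-\kappa N/2\}\to1$ as $N\to\infty$. \qed

\section{Peierls argument}\label{a:pei}

\begin{proof}[Proof of Lemma \ref{l:pei}]
We first show that, for small $\delta$,
\begin{equation}\label{fast}
\P\{\text{some fast path with $n$ edges starts at }0\}\le Ce^{-cn}.
\end{equation}
For $r\le0$ this is \eqref{coer}. For $r>0$ we use \cite[Lemma 5.5]{BK}: under \eqref{U} there are $\delta_0,c>0$ such that $\P\{T_{0,y}\le(r+\delta_0)|y|_1\}\le e^{-c|y|_1}$ for all $y$. (Apply that lemma to $t\wedge(r+1)$, so that no moments are needed.) Let $4\delta\le r\wedge\delta_0$. A fast $n$-edge path from $0$ to $y$ has $rn\le r|y|_1+2\delta n$. Hence $|y|_1\ge n/2$ and $T_{0,y}\le(r+\delta_0)|y|_1$. A union bound over $y$ gives \eqref{fast}.

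By \eqref{fast} and \eqref{slow}, with probability tending to one every $(t+b)$-geodesic $\gamma$ to $x_n$ has
\[ \delta|\gamma|\le T_{0,x_n}(t+b)\le T_{0,x_n}(t+\delta)\le C|x_n|_1 . \]
Let $N=\lfloor|x_n|_\infty/K\rfloor-3$. For $0\le j\le N$, let $z_j$ be the index of the first cube visited by $\gamma$ whose index has $\ell^\infty$ norm $j$. For large $n$,
\begin{equation}\label{skel}
|z_j|_\infty=j\qquad\text{and}\qquad\sum_{j=1}^N|z_j-z_{j-1}|_1\le|\gamma|/K+dN\le LN,
\end{equation}
where $L$ does not depend on $K$, $b$ or $\xi$. At most $C^N$ sequences satisfy \eqref{skel}, with $C$ depending only on $L$ and $d$. The boxes $B_{z_j}$ with $2\le j\le N$ contain neither $0$ nor $x_n$. So it suffices to show that, with probability tending to one, each sequence satisfying \eqref{skel} has at least $N/2$ black boxes among $B_{z_1},\dots,B_{z_N}$.

For $i\ge1$, let $E_{z,i}$ be the event that a fast path $\pi$ with $|\pi|\ge m$ and $(i-1)K<|\pi|\le iK$ starts in $B_z$. For $i=1$, include also the failure of (B1). If $B_z$ is not black, some $E_{z,i}$ occurs. The event $E_{z,i}$ depends only on edges inside the union of the cubes $Q_{z'}$ with $|z'-z|_\infty\le i+1$. By \eqref{fast}, $\P(E_{z,i})\le\e_K^{\,i}$, where $\e_K\to0$ as $K\to\infty$.

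Fix a sequence and suppose more than $N/2$ of its boxes are not black. For each such $j$ choose $i_j$ so that $E_{z_j,i_j}$ occurs. The interval $[j-i_j-1,\,j+i_j+1]$ contains at most $5i_j$ integers. By the Vitali covering lemma, there is a set $\mathcal J$ of these indices whose intervals are disjoint and satisfy $\sum_{j\in\mathcal J}i_j\ge N/30$. Since $|z_j|_\infty=j$, the corresponding events are independent. Summing over $\mathcal J$ and $(i_j)$ bounds the probability by
\[ \e_K^{N/60}\Bigl(1+\sum_{i\ge1}\e_K^{\,i/2}\Bigr)^N\le\bigl(2\e_K^{1/60}\bigr)^N . \]
For large $K$, this bound multiplied by $C^N$ tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} P.~Antal and A.~Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} 24 (1996), 1036--1048.

\bibitem{ADH} A.~Auffinger, M.~Damron and J.~Hanson, \emph{50 Years of First-Passage Percolation}, Amer. Math. Soc., 2017.

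\bibitem{Bates} E.~Bates, Empirical measures, geodesic lengths, and a variational formula in first-passage percolation, \emph{Mem. Amer. Math. Soc.} (2024), arXiv:2006.12580.

\bibitem{BK} J.~van den Berg and H.~Kesten, Inequalities for the time constant in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993), 56--80.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford Univ. Press, 2013.

\bibitem{CT} R.~Cerf and M.~Th\'eret, Weak shape theorem for first passage percolation with infinite passage times, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1351--1381.

\bibitem{CZ} Y.~Chang and A.~Zheng, Greedy lattice paths with general weights, arXiv:2202.07558.

\bibitem{CD} J.~T. Cox and R.~Durrett, Some limit theorems for percolation processes with necessary and sufficient conditions, \emph{Ann. Probab.} 9 (1981), 583--603.

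\bibitem{DL} R.~Durrett and T.~M. Liggett, The shape of the limit set in Richardson's growth model, \emph{Ann. Probab.} 9 (1981), 186--193.

\bibitem{GK} A.~Gandolfi and H.~Kesten, Greedy lattice animals II: linear growth, \emph{Ann. Appl. Probab.} 4 (1994), 76--107.

\bibitem{GMPT} O.~Garet, R.~Marchand, E.~B. Procaccia and M.~Th\'eret, Continuity of the time and isoperimetric constants in supercritical percolation, \emph{Electron. J. Probab.} 22 (2017), paper 78.

\bibitem{HW62} J.~M. Hammersley and D.~J.~A. Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, \emph{Quart. J. Math.} 13 (1962), 108--110.

\bibitem{HW65} J.~M. Hammersley and D.~J.~A. Welsh, First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory, in \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 1965, 61--110.

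\bibitem{Ja1} A.~Jacquet, Geodesics in first-passage percolation cross any pattern, arXiv:2204.02021.

\bibitem{Ja2} A.~Jacquet, Geodesics cross any pattern in first-passage percolation without any moment assumption and with possibly infinite passage times, arXiv:2310.04091.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.

\bibitem{Kes80} H.~Kesten, On the time constant and path length of first-passage percolation, \emph{Adv. Appl. Probab.} 12 (1980), 848--863.

\bibitem{Kes86} H.~Kesten, Aspects of first passage percolation, \emph{Lecture Notes in Math.} 1180, Springer, 1986, 125--264.

\bibitem{KRS} A.~Krishnan, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Geodesic length and shifted weights in first-passage percolation, \emph{Comm. Amer. Math. Soc.} 3 (2023), 209--289, arXiv:2101.12324.

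\bibitem{MS} N.~Madras and G.~Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, 1993.

\bibitem{OAI} OpenAI, Strict convexity and differentiability of the planar exponential first-passage limit shape, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SW} R.~T. Smythe and J.~C. Wierman, \emph{First-Passage Percolation on the Square Lattice}, Lecture Notes in Math. 671, Springer, 1978.

\bibitem{SZ} J.~M. Steele and Y.~Zhang, Nondifferentiability of the time constants of first-passage percolation, \emph{Ann. Probab.} 31 (2003), 1028--1051.

\end{thebibliography}

\end{document}
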